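\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rr}{\mathcal{R}_\rho}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\Val}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\EMD}{EMD}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Near-Linear Time and Relative Error for the\\ $\ell_\rho$-Relaxation of Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charikar, Chen, R\'e and Waingarten introduced metrics $\Rr$ on discrete distributions in $\R^d$ which tend to the Earth Mover's distance as $\rho\to1$. For supports of sizes $n,m$ and $s=\rho/(\rho-1)$, they gave an additive approximation in time $(n+m)\cdot\poly((nm)^{1/s}2^s/\eps)$, and asked for a multiplicative one. We give a $(1+\eps)$-approximation in time $(n+m)(d+e^{s/e})\cdot\poly(1/\eps)$, up to logarithmic factors, with no assumption on the points. This is near-linear for every fixed $\rho>1$. We also tie the remaining exponential factor to nearest neighbor search. Its base can be brought arbitrarily close to $1$ if offline approximate nearest neighbors can be found in almost-linear time, and only if approximate closest pair can be decided in almost-linear time.
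\end{abstract}

\section{Introduction}

We study how quickly an optimal transport distance between two high-dimensional distributions can be estimated to within a small relative error. For distributions $\mu$ and $\nu$ supported on $n$ and $m$ points of $\R^d$, the standard such distance is the Earth Mover's distance,
\[
\EMD(\mu,\nu)=\min\Big\{\sum_{x,y}\gamma_{xy}\|x-y\|_2 : \gamma\text{ is a coupling of $\mu$ and $\nu$}\Big\}.
\]
The input has size $(n+m)d$, but every known $(1+\eps)$-approximation takes time approaching $nm$ as $\eps\to0$.

Charikar, Chen, R\'e and Waingarten~\cite{CCRW23} proposed to replace the sum by a suitably normalized $\ell_\rho$-norm. The result is a metric $\Rr$ which equals $\EMD$ at $\rho=1$. For $\rho\in(1,2]$, $s=\rho/(\rho-1)$ and data of diameter $r$, they estimate $\Rr$ to within $\pm\eps r$ in time
\begin{equation}\label{eq:old}
(n+m)\cdot\poly\big((nm)^{1/s}\cdot2^s/\eps\big),
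\end{equation}
up to logarithmic factors. To our knowledge this bound has not been improved. It has two weaknesses. The estimate says nothing when the distributions are close compared with $r$. Moreover, one of $(nm)^{1/s}$ and $2^s$ is always at least $2^{\sqrt{\log_2(nm)}}$, so (\ref{eq:old}) is not near-linear for any $\rho$.

\subsection{Related Work: Accurate Algorithms for $\EMD$}

Andoni and Zhang~\cite{AZ23} used spanners to obtain a $(1+\eps)$-approximation of $\EMD$ between two $n$-point sets in time $n^{2-\Omega(\eps^2)}$. Beretta, Cohen-Addad, Jayaram and Waingarten~\cite{BCJW25} showed that an $n^{2-\phi}$-time algorithm for approximate closest pair yields an $n^{2-\Omega(\phi)}$-time algorithm for $\EMD$. Together with~\cite{ACW16}, this gives time $n^{2-\Omega(\eps^{1/3}/\log(1/\eps))}$. Their algorithm, like ours, runs a first-order method on implicitly represented flows. It relies on a tree embedding and on the linearity of the cost. On the negative side, Rohatgi~\cite{Roh19} gave conditional lower bounds for transport problems in high dimensions. These do not rule out fast $(1+\eps)$-approximations of the \emph{cost} of $\EMD$ for constant $\eps$.

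\subsection{Related Work: Kernel Density Estimation and Preconditioning}

The algorithm of~\cite{CCRW23} obtains its gradients from kernel density estimation for the kernel $\|x-y\|^{-s}$, which can be done at an amortized cost of $2^{O(s)}$ per point, up to lower-order factors~\cite{BCIS18} (see also~\cite{CKW24}). We keep this connection, along with their idea of storing the estimators in a search tree ordered by the dual variables. The factor $(nm)^{1/s}$ has a different source, namely the conditioning of the optimization problem. For uncapacitated flows with linear costs, Sherman~\cite{She17} showed how a crude multiscale approximation can serve as a preconditioner. This was developed for geometric transport in~\cite{KNP19} and for parallel shortest paths in~\cite{RGHZL22}. We follow that paradigm. The new difficulties are that the cost is non-linear, that the flow is directed and limited at each point, and that the $nm$ edges cannot be listed.

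\subsection{Our Contributions}

We consider two questions, the first of which is the first open problem of~\cite{CCRW23}.
\begin{enumerate}
\item Can $\Rr$ be approximated within a factor $1+\eps$ as quickly as in (\ref{eq:old})?
\item Which of the factors $(nm)^{1/s}$ and $2^s$ are really needed?
\end{enumerate}
Theorem~\ref{thm:main} answers the first question positively. It also removes $(nm)^{1/s}$, replaces $\poly(2^s)$ by $e^{s/e}<1.445^s$, and covers every fixed $\rho>2$.

One would most like near-linear time uniformly in $\rho$, which would include $\EMD$. We do not achieve this. We do show that removing the exponential in $s$ is a question about nearest neighbors:
\begin{itemize}
\item Faster offline nearest neighbor search gives faster algorithms for all $\rho\in[1,2]$, with almost no loss in the exponent (Theorem~\ref{thm:ann}).
\item For $s=\Theta(\eps^{-1}\log n)$, approximating the \emph{value} of $\Rr$ is at least as hard as approximate closest pair (Theorem~\ref{thm:hard}).
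\end{itemize}

\paragraph{Outline.} Section~\ref{sec:def} states the results and sketches the proof. Section~\ref{sec:alg} presents and analyzes the main algorithm, given a few lemmas which are proved in the appendices.

\section{Relative Error for $\ell_\rho$-Optimal Transports}\label{sec:def}

Let $V$ be the union of the two supports, let $N=n+m$, and view $\mu,\nu$ as vectors in $\R^V$. Write $D(x,y)$ for the ground metric, initially $\|x-y\|_2$, and let $1/\rho+1/s=1$. For non-negative $p,p'\in\R^V$ and a matrix $\gamma$ supported on $\supp p\times\supp p'$, put
\[
\|\gamma\|_{p,p'}=\Bigg(\sum_{x,y}p_xp'_y\Big(\frac{|\gamma_{xy}|\,D(x,y)}{p_xp'_y}\Big)^{\rho}\Bigg)^{1/\rho},\qquad \|\gamma\|=\|\gamma\|_{\mu,\nu}.
\]
This is the $\ell_\rho$-norm of the entries $\gamma_{xy}D(x,y)(p_xp'_y)^{-1/s}$, so it can only decrease when $p$ or $p'$ increases. The metric of~\cite{CCRW23} is
\[
\Rr(\mu,\nu)=\min\{\|\gamma\|:\gamma\text{ is a coupling of $\mu$ and $\nu$}\}.
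\]
We abbreviate it to $\Rr$. If all non-zero probabilities are at least $1/\Phi$, then Jensen's inequality and $\|\cdot\|_\rho\le\|\cdot\|_1$ give, for $\gamma\ge0$,
\begin{equation}\label{eq:compare}
\sum_{x,y}\gamma_{xy}D(x,y)\ \le\ \|\gamma\|\ \le\ \Phi^{2/s}\sum_{x,y}\gamma_{xy}D(x,y).
\end{equation}

\paragraph{Notation for Running Time Bounds.} We count operations on real numbers, including rounding, exponentials, logarithms and random sampling. We write $\poly^*(z)$ for a polynomial in $z$, $1/\eps$ and $\log(Nd\Phi/\delta)$, where $\delta$ is the failure probability, and $\poly^*$ for $\poly^*(1)$. One polynomial works for all $\rho\le2$. For $\rho>2$ the polynomial depends on $\rho$.

\begin{theorem}\label{thm:main}
There is a randomized algorithm which receives distributions $\mu,\nu$ on $n$ and $m$ points of $\R^d$, parameters $\eps,\delta\in(0,1/2)$, and $\rho>1$. It runs in time
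\[
(n+m)\cdot\big(d+e^{s/e}\big)\cdot\poly^*(1/\eps),\qquad s=\rho/(\rho-1),
\]
and with probability at least $1-\delta$ its output $\widehat R$ satisfies the following.
\begin{itemize}
\item[(a)] If all probabilities are integer multiples of $1/\Phi$, then $\Rr\le\widehat R\le(1+\eps)\Rr$.
\item[(b)] If the probabilities are arbitrary and $\|x-y\|_2\le r$ for all $x\in\supp\mu$, $y\in\supp\nu$, then $|\widehat R-\Rr|\le\eps r$. In this case $\Phi$ does not appear in the running time.
\end{itemize}
\end{theorem}

Part (b) is the guarantee of~\cite{CCRW23}. In part (a), $\log\Phi$ is the precision of the probabilities; for uniform distributions one may take $\Phi=nm$. The time does not depend on the diameter or aspect ratio of the points. For fixed $\eps$ and $\Phi\le\poly(N)$, it is near-linear whenever $s=O(\log\log N)$ and almost-linear whenever $s=o(\log N)$.

For larger $s$ we use \emph{offline $(1+\eta)$-nearest neighbors}: given $k$ red and $k$ blue points in $\{0,\dots,\Delta\}^d$, find for each red point a blue point whose $\ell_1$-distance is within a factor $1+\eta$ of the smallest.

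\begin{theorem}\label{thm:ann}
Suppose offline $(1+\eta)$-nearest neighbors can be solved with constant success probability in time $k^{2-\phi}\poly(d,\log(k\Delta))$, where $\phi\in[0,1]$. Then for every $\rho\in[1,2]$, the guarantee of Theorem~\ref{thm:main}(a) can be achieved in time
\[
\big(Nd+N^{2-\phi}(1+\eta)^{\phi\bar s}\big)\cdot\poly^*(1/\eps),\qquad \bar s=\min\{s,\ C\eps^{-1}\ln\Phi\},
\]
for an absolute constant $C$. Unconditionally, for fixed $\eps$ and $c$ with $\Phi\le N^c$, time $\big(Nd+N^{2-\Omega_c(\eps^{1/3}/\log(1/\eps))}\big)\poly^*$ suffices for all $\rho\in[1,2]$.
\end{theorem}

At $\rho=1$ the unconditional bound is that of~\cite{BCJW25}, which we do not improve. In the other direction, \emph{$\eps$-gap closest pair} asks whether the smallest $\ell_1$-distance between two $k$-point sets in $\R^d$ is at most $1$ or at least $1+\eps$.

\begin{theorem}\label{thm:hard}
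There is a constant $C$ such that, for $\eps\in(0,1)$ and $k\ge2$, $\eps$-gap closest pair reduces in randomized time $kd\cdot\poly(\eps^{-1}\log k)$ to a single $(1+\eps/C)$-approximation of $\Rr(\mu,\nu)$. Here $s=\lceil C\eps^{-1}\ln k\rceil$, each distribution is supported on at most $2k+1$ points in Euclidean space of dimension $O(\eps^{-2}\log k)$, and $\Phi=k^{O(1/\eps)}$.
\end{theorem}

\begin{remark}[The exponential in $s$]
Consider the statement that for all fixed $\eps,\eta>0$, there is a $(1+\eps)$-approximation of $\Rr$ for $\rho\in(1,2]$ in time $N^{1+\eta}2^{\eta s}\poly(d,\log\Phi)$. By Theorem~\ref{thm:ann}, it holds if offline nearest neighbors takes almost-linear time for every fixed accuracy. By Theorem~\ref{thm:hard}, it implies that gap closest pair takes almost-linear time for every fixed gap, which is far beyond known algorithms. Closest pair is hard under the Strong Exponential Time Hypothesis~\cite{Rub18}. Since refutations of the Exponential Time Hypothesis were announced in 2026 (see the account in~\cite{Fis26}), we claim only the reduction and no conditional lower bound.
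\end{remark}

\subsection{Proof of Theorem~\ref{thm:main} Overview}

\paragraph{Measuring the Error of a Partial Coupling.} In~\cite{CCRW23}, the error in the marginals is measured in $\ell_1$ and paired with an $\ell_\infty$ bound on the dual variables. This costs the factor $(nm)^{1/s}$ and gives only additive error. We instead measure the error by the cost $U$ of routing it as an \emph{undirected} flow, which may use many hops and has no limits at the points. Although $U$ ignores constraints that a coupling must obey, we show that a partial coupling can be completed at an extra cost of $\eps\Rr+\poly(1/\eps)\cdot U$. The proof composes many short couplings, as in the dynamic view of transport~\cite{BB00,Pey18}.

\paragraph{A Multiscale Preconditioner.} The norm dual to $U$ is a fractional Sobolev energy. We decompose functions into Lipschitz bumps at all scales, in the spirit of atomic decompositions of Besov spaces~\cite{FJ85}. This gives a sparse matrix $P$ with $U(b)\approx\|Pb\|_\rho$ up to $\poly^*$ factors. In the coordinates given by $P$, the Frank--Wolfe method~\cite{FW56} needs only $\poly^*$ iterations.

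\paragraph{Row and Column Constraints via Prices.} Each iteration must find a nearly best partial coupling for given potentials. We enforce the row and column constraints by multiplicative weights. The obstacle is that a best response may overload a point by an enormous factor. We therefore tax each row and column a small fraction of the profit it earns. By Markov's inequality this bounds all loads at once, and the total tax is negligible.

\paragraph{Sums via Kernel Density Estimation.} Every flow that arises is a short sum of matrices of the form $\mu_x\nu_y((\alpha_x-\beta_y)^+)^{s-1}D(x,y)^{-s}$. Everything we need to know about it follows from relative-error estimates of kernel sums. Exponential clocks turn such a sum into a weighted nearest neighbor problem with few competitors. Solving this by hashing gives Theorem~\ref{thm:main}, and solving it with an offline algorithm gives Theorem~\ref{thm:ann}.

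\section{A Preconditioned Ascent Algorithm}\label{sec:alg}

\subsection{Preprocessing}

Call an instance \emph{bounded} if $V\subset\mathbb Z^d$, $D$ is the $\ell_1$-metric and has diameter at most $\Delta$ (with $\Delta\ge2$), both $d$ and $\log\Delta$ are at most $\poly^*$, all non-zero probabilities are at least $1/\Phi$, and $1<s\le2\eps^{-1}\ln\Phi$.

\begin{lemma}[Preprocessing]\label{lem:pre}
In time $Nd\cdot\poly^*$ and with failure probability $O(\delta)$, the input can be replaced by a bounded instance, without increasing $s$ or the number of points. Up to a known scaling, $\Rr$ changes by a factor $1\pm O(\eps)$ in case (a) of Theorem~\ref{thm:main}, where $\rho=1$ is also allowed. In case (b) it changes by $O(\eps r)$, and $\Phi=N/\eps^\rho$.
\end{lemma}

From now on the instance is bounded, and $\mu\ne\nu$, since otherwise we output $0$. The geometry enters through the following task. We are given disjoint $X,Y\subset V$, weights $w_y\in[1/\Phi,2]$ and an accuracy $\eps_1$, and must estimate
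\begin{equation}\label{eq:kde}
S_x=\sum_{y\in Y}w_y\,D(x,y)^{-s}\qquad\text{for every }x\in X
\end{equation}
within a factor $1\pm\eps_1$. We say that kernel sums have \emph{overhead} $\mathsf T\ge1$ if this takes time $(|X|+|Y|)\cdot\mathsf T\cdot\poly^*(1/\eps_1)$.

\begin{lemma}[Kernel Sums]\label{lem:kde}
Kernel sums have overhead $e^{s/e}$. Under the assumption of Theorem~\ref{thm:ann}, they also have overhead $N^{1-\phi}(1+\eta)^{\phi s}$.
\end{lemma}

Each call uses fresh randomness, and its time is polylogarithmic in the inverse failure probability. By a union bound we may assume that all calls succeed.

\subsection{Description of the Algorithm}

Let $\Sub$ be the set of \emph{partial couplings}: non-negative matrices with zero diagonal, row sums at most $\mu$ and column sums at most $\nu$. Put
\[
\partial\gamma=\gamma\one-\gamma^\top\one,\qquad \res(\gamma)=\mu-\nu-\partial\gamma .
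\]
Diagonal entries are free, so $\Rr=\min\{\|\gamma\|:\gamma\in\Sub,\ \res(\gamma)=0\}$. Let $\pi=\mu+\nu$. For $f\in\R^V$, and for $b\in\R^V$ with coordinates summing to zero, define
\[
\En(f)=\Bigg(\sum_{x\ne y}\pi_x\pi_y\Big(\frac{|f(x)-f(y)|}{D(x,y)}\Big)^s\Bigg)^{1/s},\qquad
U(b)=\max_{\En(f)\le1}\ip fb=\min_{\partial F=b}\|F\|_{\pi,\pi}.
\]
The last equality is the usual duality for a quotient norm, with $F$ ranging over real matrices. H\"older's inequality gives
\begin{equation}\label{eq:holder}
|\ip f{\partial\gamma}|\le\En(f)\,\|\gamma\|.
\end{equation}
The next two lemmas are proved in Appendix~\ref{app:basic}.

\begin{lemma}[Completing a Partial Coupling]\label{lem:repair}
Let $K_0=2(2/\eps)^{2\rho-2}$. In any metric space, every $\gamma\in\Sub$ satisfies
\[
(1-\eps)\Rr\le\|\gamma\|+K_0\,U(\res(\gamma)).
\]
\end{lemma}

\begin{lemma}[Preconditioner]\label{lem:precond}
There are $J,\kappa\in[1,\poly^*]$, a set of functions $\psi\colon V\to[0,1]$ called \emph{atoms}, and numbers $\omega_\psi>0$, all computable in time $N\mathsf T\poly^*$, with the following properties. Each point lies in the support of at most $J$ atoms. Define
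\[
(Pb)_\psi=\frac{\ip\psi b}{\omega_\psi},\qquad A(\gamma)_\psi=\frac1{\omega_\psi}\sum_{x,y}\gamma_{xy}|\psi(x)-\psi(y)|.
\]
Then for all zero-sum $b$, all $c$, and all $\gamma\ge0$,
\[
U(b)\le\kappa\|Pb\|_\rho,\qquad \En(P^\top c)\le2J\|c\|_s,\qquad \|P\partial\gamma\|_\rho\le\|A(\gamma)\|_\rho\le2J\|\gamma\|.
\]
\end{lemma}

Set $K=K_0\kappa$ and $\Gamma=2JK$. Applying the two lemmas with $\gamma=0$ gives $\Rr\le2K\|P(\mu-\nu)\|_\rho$. Applying Lemma~\ref{lem:precond} to an optimal coupling gives $\|P(\mu-\nu)\|_\rho\le2J\Rr$. We change the unit of length, dividing each $\omega_\psi$ by the factor that multiplies $D$, so that $\|P(\mu-\nu)\|_\rho=1/(2K)$. Then
\begin{equation}\label{eq:scale}
1/(2\Gamma)\le\Rr\le1 .
\end{equation}
Kernel sums are still computed in the original units and then rescaled.

Let $q=\max\{2,\rho\}$ and $q'=q/(q-1)\in(1,2]$. For potentials $f\in\R^V$ let
\[
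H_f(\gamma)=\ip f{\partial\gamma}-\tfrac1q\|\gamma\|^q,\qquad G(f)=\max_{\gamma\in\Sub}H_f(\gamma).
\]
The algorithm maximizes, over $\|c\|_s\le K$, the concave function
\[
g(c)=\min_{\gamma\in\Sub}\Big\{\ip c{P\res(\gamma)}+\tfrac1q\|\gamma\|^q\Big\}=\ip f{\mu-\nu}-G(f),\qquad f=P^\top c .
\]
It uses one sub-routine, which is constructed in Appendix~\ref{app:solve}.

\begin{lemma}[Guarantees on \texttt{Solve}]\label{lem:solve}
Let $\|c\|_s\le K$, $f=P^\top c$ and $\tau\in(0,1)$. In time $N\mathsf T\poly^*(1/\tau)$, the sub-routine $\texttt{Solve}(c,\tau)$ returns a number $\hat g\in[g(c)-\tau,g(c)]$ and a vector $\widehat\nabla$ such that some $\gamma\in\Sub$ satisfies
\[
H_f(\gamma)\ge G(f)-\tau\qquad\text{and}\qquad\|\widehat\nabla-P\res(\gamma)\|_\rho\le\tau .
\]
\end{lemma}

We use the parameters
\[
\sigma=\frac{2\min\{1,\rho-1\}}{q2^q},\quad \xi=\frac{\eps}{q(2\Gamma)^q},\quad \lambda=\frac{\sigma}{2\Gamma}\Big(\frac{\xi}{8\Gamma}\Big)^{q-1},\quad \tau=\frac{\lambda\xi}{16K},\quad I=\Big\lceil\frac{\ln(4/\xi)}{\lambda}\Big\rceil .
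\]
Since $\rho-1\ge1/s$, these numbers and their inverses are at most $\poly^*$.

\begin{framed}
\noindent\textbf{Main Algorithm} (after preprocessing and rescaling).
\begin{enumerate}
\item Initialize $c=0$.
\item Repeat $I$ times: obtain $\widehat\nabla$ from $\texttt{Solve}(c,\tau)$, let $\hat c$ maximize $\ip{\hat c}{\widehat\nabla}$ subject to $\|\hat c\|_s\le K$, and set $c\leftarrow(1-\lambda)c+\lambda\hat c$.
\item Obtain $\hat g$ from $\texttt{Solve}(c,\tau)$ and output $(q\hat g)^{1/q}$.
\end{enumerate}
\end{framed}

\subsection{Analysis of the Algorithm}

Let $c^*$ maximize $g$ subject to $\|c\|_s\le K$, and let $g^*=g(c^*)$. We first show that $g^*$ determines $\Rr$, and then that each iteration approaches $g^*$.

\begin{lemma}[Value of the Objective]\label{lem:value}
$(1-\eps)^q\,\Rr^q\le qg^*\le\Rr^q$.
\end{lemma}
\begin{proof}
By the minimax theorem, $g^*=\min_{\gamma\in\Sub}\{\frac1q\|\gamma\|^q+K\|P\res(\gamma)\|_\rho\}$. An optimal coupling, with its diagonal removed, gives the upper bound. For the lower bound let $R'=(1-\eps)\Rr\le1$. It suffices to consider $\gamma\in\Sub$ with $\|\gamma\|<R'$. For such $\gamma$, Lemmas~\ref{lem:repair} and~\ref{lem:precond} give
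\[
\tfrac1q\big(R'^q-\|\gamma\|^q\big)\le R'-\|\gamma\|\le K\|P\res(\gamma)\|_\rho.\qedhere
\]
\end{proof}

\begin{lemma}[Updates Close the Gap]\label{lem:progress}
If an iteration replaces $c$ by $c'$, then
\[
g^*-g(c')\le(1-\lambda)(g^*-g(c))+\lambda\xi/2.
\]
\end{lemma}
\begin{proof}
Let $f=P^\top c$ and $f'=P^\top c'$. Let $\gamma$ be as in Lemma~\ref{lem:solve}, and put $\nabla=P\res(\gamma)$. We have $g^*\le\ip{c^*}\nabla+\frac1q\|\gamma\|^q$ and $g(c)\ge\ip c\nabla+\frac1q\|\gamma\|^q-\tau$. By the choice of $\hat c$, also $\ip{\hat c}\nabla\ge\ip{c^*}\nabla-2K\tau$. Hence
\begin{equation}\label{eq:direction}
\ip{\hat c-c}\nabla\ge g^*-g(c)-(2K+1)\tau .
\end{equation}

Let $\gamma'\in\Sub$ attain $G(f')$, and put $t=\|\gamma-\gamma'\|$. We use the uniform convexity of $\ell_\rho$, due to Ball, Carlen and Lieb~\cite{BCL94} for $\rho\le2$ and to Clarkson~\cite{Cla36} for $\rho\ge2$:
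\[
\Big\|\frac{\gamma+\gamma'}2\Big\|^q+\min\{1,\rho-1\}\Big\|\frac{\gamma-\gamma'}2\Big\|^q\le\frac{\|\gamma\|^q+\|\gamma'\|^q}2 .
\]
The midpoint lies in $\Sub$, so $2G(f)\ge H_f(\gamma)+H_f(\gamma')+\sigma t^q$. Therefore $H_f(\gamma')\le G(f)+\tau-\sigma t^q$. Since $\En(f'-f)\le2J\cdot2K\lambda=2\Gamma\lambda$, inequality (\ref{eq:holder}) gives
\[
G(f')=H_f(\gamma')+\ip{f'-f}{\partial\gamma'}\le G(f)+\tau+\ip{f'-f}{\partial\gamma}+\big(2\Gamma\lambda t-\sigma t^q\big).
\]
The last bracket is positive only if $t\le(2\Gamma\lambda/\sigma)^{1/(q-1)}=\xi/(8\Gamma)$, so it is at most $\lambda\xi/4$. Thus
\[
g(c')\ge g(c)+\lambda\ip{\hat c-c}\nabla-\tau-\lambda\xi/4 .
\]
Now insert (\ref{eq:direction}) and use $(2K+2)\tau\le4K\tau=\lambda\xi/4$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:ann}}

Initially $g^*-g(0)=g^*\le1$. By Lemma~\ref{lem:progress}, after $I$ iterations the gap is at most $\xi/4+\xi/2$, so $\hat g\in[g^*-\xi,g^*]$. By (\ref{eq:scale}), $q\xi\le\eps\Rr^q$. Lemma~\ref{lem:value} then gives
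\[
(1-(q+1)\eps)\,\Rr^q\le q\hat g\le\Rr^q .
\]
Including the preprocessing, the output has relative error $O(q\eps)$ in case (a). In case (b) it has additive error $O(q\eps r)$, because the product coupling shows that $\Rr\le r$ for the original input. Running the algorithm with $\eps/O(q)$ and $\delta/O(1)$, and scaling the output up slightly, gives the stated guarantees.

There are at most $JN$ atoms, and $\hat c$ is given by the equality case of H\"older's inequality. The total time is therefore $(Nd+N\mathsf T)\poly^*$. The two overheads in Lemma~\ref{lem:kde} give Theorem~\ref{thm:main} and the first part of Theorem~\ref{thm:ann}.

For the second part, Alman, Chan and Williams~\cite[Theorem~1.5]{ACW16} solve offline $(1+\eta)$-nearest neighbors in randomized time $(dk+k^{2-\phi})\poly(\log(k\Delta))$ with $\phi=\Omega(\eta^{1/3}/\log(1/\eta))$, for every fixed $\eta$. Taking $\eta=\eps/(2Cc)$ makes $(1+\eta)^{\phi\bar s}\le N^{\phi/2}$.\qed

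\section{Open Problems}

\begin{itemize}
\item Can the product $N\cdot2^{O(s)}$ be replaced by a sum $N+2^{O(s)}$? Theorem~\ref{thm:hard} does not exclude this. It would give a constant-factor approximation of $\EMD$ in near-linear time.
\item Is the cost of $\EMD$ itself as hard to approximate as closest pair? Our reduction exploits the dependence of $\Rr$ on unequal probabilities, which vanishes at $\rho=1$.
\item Our polynomial in $\eps^{-1}\log N$ has a large degree, which moreover grows with $\rho$ for $\rho>2$. What is the right dependence?
\end{itemize}

\appendix

\section{Structural Properties of $\Rr(\mu,\nu)$}\label{app:basic}

\subsection{Completing a Partial Coupling}

A coupling of two non-negative vectors of equal total mass is a non-negative matrix with those row and column sums. The next lemma is the proof of the triangle inequality from~\cite{CCRW23}, except that the outer reference measures may exceed the marginals.

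\begin{lemma}[Composition]\label{lem:glue}
Let $\gamma^1$ couple $m_0$ and $m_1$, and let $\gamma^2$ couple $m_1$ and $m_2$. If $m_0\le p$ and $m_2\le p'$, then some coupling $\gamma$ of $m_0$ and $m_2$ has
\[
\|\gamma\|_{p,p'}\le\|\gamma^1\|_{p,m_1}+\|\gamma^2\|_{m_1,p'}.
\]
\end{lemma}
\begin{proof}
Let $\gamma_{xz}=\sum_y\gamma^1_{xy}\gamma^2_{yz}/m_1(y)$, summing over $y\in\supp m_1$. This has the required marginals, and
\[
\frac{\gamma_{xz}D(x,z)}{p_xp'_z}\le\sum_y\frac{\gamma^2_{yz}}{p'_z}\cdot\frac{\gamma^1_{xy}D(x,y)}{p_xm_1(y)}+\sum_y\frac{\gamma^1_{xy}}{p_x}\cdot\frac{\gamma^2_{yz}D(y,z)}{m_1(y)p'_z}.
\]
In the first sum the weights $\gamma^2_{yz}/p'_z$ add up to at most $1$. By Jensen's inequality, the $\rho$-th power of this sum is at most
\[
\sum_y\frac{\gamma^2_{yz}}{p'_z}\Big(\frac{\gamma^1_{xy}D(x,y)}{p_xm_1(y)}\Big)^\rho.
\]
Multiplying by $p_xp'_z$ and summing over $x$ and $z$ gives $\|\gamma^1\|_{p,m_1}^\rho$. The second sum is symmetric, and Minkowski's inequality finishes the proof.
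\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Let $\theta=(\eps/2)^\rho\le1/2$, and let $\gamma^*$ be an optimal coupling. Put
\[
\bar\mu=(1-2\theta)(\mu-\gamma\one),\qquad\bar\nu=(1-2\theta)(\nu-\gamma^\top\one),
\]
and
\[
m_0=2\theta\mu+\bar\mu,\qquad m_1=\theta\pi+\bar\mu,\qquad m_2=\theta\pi+\bar\nu,\qquad m_3=2\theta\nu+\bar\nu .
\]
Then $m_0\le\mu$ and $m_3\le\nu$. Adding $(1-2\theta)\gamma$ to any coupling of $m_0$ and $m_3$ gives a coupling of $\mu$ and $\nu$. We go from $m_0$ to $m_3$ in three stages.

\emph{First stage.} The matrix $\gamma^1=\theta\gamma^*+\diag(\theta\mu+\bar\mu)$ couples $m_0$ and $m_1$. Since $m_1\ge\theta\nu$,
\[
\|\gamma^1\|_{\mu,m_1}\le\theta^{1-1/s}\Rr=(\eps/2)\Rr .
\]

\emph{Last stage.} Likewise $\gamma^3=\theta\gamma^*+\diag(\theta\nu+\bar\nu)$ couples $m_2$ and $m_3$, and $\|\gamma^3\|_{m_2,\nu}\le(\eps/2)\Rr$.

\emph{Middle stage.} We have $m_1-m_2=(1-2\theta)\res(\gamma)$. Take a cheapest real matrix with this divergence, and move each negative entry, with its sign reversed, to the transposed position. This gives $F\ge0$ with $\partial F=m_1-m_2$ and $\|F\|_{\pi,\pi}\le2U(\res(\gamma))$. For a large integer $M$ and $0\le i\le M$, let $m^{(i)}=m_1-\frac iM\partial F$. This is a convex combination of $m_1$ and $m_2$, so $m^{(i)}\ge\theta\pi$. If $M$ is large enough, the matrix
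\[
F/M+\diag\big(m^{(i)}-F\one/M\big)
\]
is non-negative. It couples $m^{(i)}$ and $m^{(i+1)}$, and its $\|\cdot\|_{m^{(i)},m^{(i+1)}}$-norm is at most $\theta^{-2/s}\|F\|_{\pi,\pi}/M$.

Compose these $M+2$ couplings from left to right using Lemma~\ref{lem:glue}. Always take $p=\mu$. Take $p'$ to be the new marginal, except in the last step, where $p'=\nu$. We obtain a coupling of $m_0$ and $m_3$ whose $\|\cdot\|$-norm is at most $\eps\Rr+2\theta^{-2/s}U(\res(\gamma))$. Finally, $2\theta^{-2/s}=K_0$.
\end{proof}

\subsection{The Preconditioner}\label{app:precond}

We prove Lemma~\ref{lem:precond}. Let $k_0=\lceil\log_2\Delta\rceil$, $L=2d(d+1)(d+2)$ and $J=(k_0+1)(d+1)^2$.

\paragraph{Partitions of Unity.} For $-1\le k<k_0$, take $d+1$ grids of cubes of side $a=2^k/d$, the $j$-th shifted by $\frac{ja}{d+1}(1,\dots,1)$ as in~\cite{Cha98}. For a cube $Q$ of any of these grids, let $t_Q(x)$ be the $\ell_\infty$-distance from $x$ to the complement of $Q$. Put $t=\sum_Qt_Q$ and $u_Q=t_Q/t$.

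Each coordinate of $x$ is at distance less than $\frac a{2(d+1)}$ from the walls of at most one grid. Hence some grid is avoided by all $d$ coordinates, and $t(x)\ge\frac a{2(d+1)}$. Each $t_Q$ is $1$-Lipschitz and $t$ is $(d+1)$-Lipschitz, so
\[
|u_Q(x)-u_Q(y)|\le\frac{(d+2)D(x,y)}{t(x)}\le\frac L{2^k}D(x,y).
\]
We restrict the $u_Q$ to $V$, discard those that vanish, and call the support $C\subset V$ of each remaining function $u_C$ a \emph{cell} of level $k$. (Different cubes count as different cells.) Level $k_0$ has the single cell $V$, with $u_V=1$. At every level $k$ the functions sum to $1$, the cells have diameter at most $2^k$, and each point lies in at most $d+1$ cells. The cells of level $-1$ are single points.

\paragraph{Atoms.} The atoms are the products $\psi=u_Cu_{C'}$ that are not constant on $V$, where $C$ has level $k$ and $C'$ has level $k+1$. Such an atom is $(2L/2^k)$-Lipschitz. Two further facts are used in Appendix~\ref{app:aug}.
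\begin{itemize}
\item Grouping by level and pair of grids splits the atoms into at most $J$ \emph{families}, within each of which the supports are disjoint.
\item On $V$, the numbers $2d(d+1)t_Q$ are integers with sum at most $(d+1)^2\Delta$. So distinct values of an atom differ by at least $((d+1)^2\Delta)^{-4}$.
\end{itemize}
We have
\[
\En(\psi)^s=2\sum_{x\in\supp\psi}\pi_x\sum_{y\ne x}\pi_y\frac{((\psi(x)-\psi(y))^+)^s}{D(x,y)^s}.
\]
By Lemma~\ref{lem:aug} below, we can therefore compute numbers $\omega_\psi\in[\En(\psi),2\En(\psi)]$ in time $N\mathsf T\poly^*$.

\paragraph{The Second and Third Inequalities.} Given $c$, let $h_{xy}=\sum_\psi|c_\psi||\psi(x)-\psi(y)|/\omega_\psi$. At most $2J$ terms are non-zero, so
\[
\sum_{x\ne y}\pi_x\pi_y\frac{h_{xy}^s}{D(x,y)^s}\le(2J)^{s-1}\sum_\psi|c_\psi|^s\frac{\En(\psi)^s}{\omega_\psi^s}\le(2J\|c\|_s)^s .
\]
This gives $\En(P^\top c)\le2J\|c\|_s$. By H\"older's inequality it also gives
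\[
\ip c{A(\gamma)}\le\sum_{x,y}\gamma_{xy}h_{xy}\le2J\|c\|_s\|\gamma\|,
\]
so $\|A(\gamma)\|_\rho\le2J\|\gamma\|$. Finally, $|P\partial\gamma|\le A(\gamma)$ in each coordinate.

\paragraph{The First Inequality.} For a function $f$ and a cell $C$, let $\bar f_C$ be the $\pi$-weighted average of $f$ on $C$. Let $f_k=\sum_C\bar f_Cu_C$, summing over level $k$. Then $f_{-1}=f$, the function $f_{k_0}$ is constant, and
\[
f_k-f_{k+1}=\sum_{C,C'}(\bar f_C-\bar f_{C'})\,u_Cu_{C'}.
\]
So, up to an additive constant, $f=\sum_\psi a_\psi\psi$, where $a_\psi=\bar f_C-\bar f_{C'}$ for $\psi=u_Cu_{C'}$.

Define the local energy $E(x')=\sum_{y\ne x'}\pi_y|f(x')-f(y)|^s/D(x',y)^s$, so that $\sum_{x'}\pi_{x'}E(x')=\En(f)^s$. Fix $\psi=u_Cu_{C'}$ with $C$ of level $k$. For $x\in C\cap C'$, $x'\in C\cup C'$ and $y\ne x$, we have $D(x',y)\le2^{k+1}+D(x,y)$. Since $\psi$ is $(2L/2^k)$-Lipschitz with values in $[0,1]$,
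\begin{equation}\label{eq:swap}
\frac{|\psi(x)-\psi(y)|}{D(x,y)}\cdot D(x',y)\le4L+1\le5L .
\end{equation}
For every $y$, convexity gives
\begin{equation}\label{eq:coef}
|a_\psi|^s\le2^{s-1}\Big(\mathbb E_{x'\sim\pi|_C}|f(x')-f(y)|^s+\mathbb E_{x'\sim\pi|_{C'}}|f(x')-f(y)|^s\Big).
\end{equation}
Also,
\[
\En(\psi)^s\le2\sum_{x\in C\cap C'}\sum_{y\ne x}\pi_x\pi_y\frac{|\psi(x)-\psi(y)|^s}{D(x,y)^s}.
\]
Multiply each term by (\ref{eq:coef}) for the same $y$, and apply (\ref{eq:swap}). This yields
\[
|a_\psi|^s\En(\psi)^s\le(10L)^s\,\pi(C\cap C')\,\big(\bar E_C+\bar E_{C'}\big).
\]
For fixed $C$ we have $\sum_{C'}\pi(C\cap C')\le(d+1)\pi(C)$, and likewise for fixed $C'$. At each level, $\sum_C\pi(C)\bar E_C\le(d+1)\En(f)^s$. Summing over all atoms therefore gives
\[
\sum_\psi|a_\psi|^s\En(\psi)^s\le2J(10L)^s\En(f)^s\le\big(20JL\,\En(f)\big)^s.
\]
For zero-sum $b$, we conclude that
\[
\ip fb=\sum_\psi a_\psi\omega_\psi(Pb)_\psi\le40JL\,\En(f)\,\|Pb\|_\rho.
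\]
So $\kappa=40JL$ works.\qed

\section{Lemmas and Proofs of Section~\ref{sec:alg}}

\subsection{Proof of Lemma~\ref{lem:pre}}

We use the triangle inequality for $\Rr$ (Lemma~\ref{lem:glue}) and two simple operations. Both apply when all non-zero probabilities are at least $1/\Phi$, where we may assume $\Phi\ge2$.

\emph{Capping $s$.} Let $s_0=2\eps^{-1}\ln\Phi>2$. By (\ref{eq:compare}), every $s\in[s_0,\infty]$ has $\EMD\le\Rr\le e^\eps\EMD$. So we may replace $s$ by $\min\{s,s_0\}$.

\emph{Snapping.} Round all points to a grid of side $a/\sqrt d$, and merge points that coincide. By (\ref{eq:compare}), each distribution moves by at most $\Phi^2a$ in the metric $\Rr$.

\paragraph{Case (b).} Let $\Phi=N/\eps^\rho$. The points with $\mu_x<1/\Phi$ have total mass at most $\eps^\rho$. Let $\mu'$ be $\mu$ conditioned on the other points. Couple $\mu$ and $\mu'$ by leaving heavy points in place and sending mass $\mu_x\mu'_y$ from each light point $x$ to each $y$. The support of $\mu$ has diameter at most $2r$, so this costs at most $2\eps r$. Treat $\nu$ in the same way, snap with $a=\eps r/\Phi^2$, and cap $s$. The aspect ratio is now $O(\Phi^2\sqrt d/\eps)$.

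\paragraph{Case (a).} Cap $s$. Project onto a standard Gaussian vector. With probability at least $1-\delta$, all distances are multiplied by factors in $[\delta/N^2,N/\delta]$. Compute the one-dimensional $\EMD$ by sorting. By (\ref{eq:compare}), a known multiple $R_0$ of it satisfies
\[
R_0/Q\le\Rr\le R_0,\qquad Q=\Phi^2N^3/\delta^2.
\]
Let $R_1=2K_0N^2\Phi^3QR_0/\eps$. In each coordinate, sort the points and shrink every gap longer than $R_1$ to length $R_1$. Call a pair \emph{long} if it straddles a shrunk gap. The new metric $D'$ is at most $D$, equals $D$ on pairs that are not long, and is at least $R_1$ on long pairs. Let $\Rr'\le\Rr$ be the new value. We claim that $\Rr'\ge(1-2\eps)\Rr$.

By integrality, some optimal coupling for $\EMD$ under $D$ has entries that are multiples of $1/\Phi$. It uses only pairs with $D\le\Phi R_0$. The connected components of its support graph on $V$ thus have diameter at most $N\Phi R_0<R_1$, and each has equal mass under $\mu$ and $\nu$.

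Let $\gamma$ be the off-diagonal part of an optimal coupling for $D'$. By (\ref{eq:compare}), it puts mass at most $R_0/R_1$ on long pairs, each of which joins different components. After contracting the components, the flow of $\gamma$ between them is a circulation. Decompose it into simple cycles, and delete every cycle containing a long pair. This removes mass at most $NR_0/R_1$.

What remains is a matrix $\gamma'\in\Sub$ with no long pairs, so $\|\gamma'\|\le\Rr'$ under $D$. The vector $\res(\gamma')$ sums to zero on each component, and has $\ell_1$-norm at most $2NR_0/R_1$. Routing it inside the components shows that
\[
K_0\,U(\res(\gamma'))\le K_0\cdot\Phi^2\cdot N\Phi R_0\cdot2NR_0/R_1=\eps R_0/Q\le\eps\Rr .
\]
Lemma~\ref{lem:repair} proves the claim. The diameter is now at most $NR_1\sqrt d$. After snapping with $a=\eps R_0/(Q\Phi^2)$, the logarithm of the aspect ratio is at most $\poly^*$.

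\paragraph{Embedding.} In both cases, multiply the points by a Gaussian matrix with $d'=O(\eps^{-2}\log(N/\delta))$ rows. By concentration of sums of absolute values of Gaussians, with probability at least $1-\delta$ all new $\ell_1$-distances equal the old $\ell_2$-distances, up to a known scalar and a factor $1\pm\eps$. Scale so that all distances are at least $d'/\eps$, and round the coordinates to integers. Since $\Rr$ is monotone and homogeneous in the metric, it changes by a factor $1\pm O(\eps)$, apart from the scaling.\qed

\subsection{Proof of Lemma~\ref{lem:solve}}\label{app:solve}

Fix $f=P^\top c$, so that $\En(f)\le\Gamma$, and put $\tau_1=\tau/6$. Let $Z$ consist of one \emph{row} for each $x\in\supp\mu$ and one \emph{column} for each $y\in\supp\nu$. The \emph{load} $\ell_z(\gamma)$ is the row sum divided by $\mu_x$, or the column sum divided by $\nu_y$. Thus membership in $\Sub$ requires all loads to be at most $1$.

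For prices $p\in\R^Z_{\ge0}$, define
\[
\alpha_x=f(x)-\frac{p_{\mathrm{row}(x)}}{\mu_x},\qquad\beta_y=f(y)+\frac{p_{\mathrm{col}(y)}}{\nu_y},\qquad v^p_{xy}=(\alpha_x-\beta_y)^+,
\]
and
\[
\Val(p)=\Big(\sum_{x\ne y}\mu_x\nu_y\big(v^p_{xy}/D(x,y)\big)^s\Big)^{1/s}.
\]
The function $\Val$ is non-increasing in $p$, and $\Val(0)\le\Gamma$. We have the identity
\begin{equation}\label{eq:priced}
\ip f{\partial\gamma}-\ip p{\ell(\gamma)}=\sum_{x,y}\gamma_{xy}(\alpha_x-\beta_y).
\end{equation}
For $\gamma\in\Sub$, it gives $H_f(\gamma)\le\|p\|_1+\Val(p)\|\gamma\|-\frac1q\|\gamma\|^q$ by H\"older's inequality. Young's inequality then gives
\begin{equation}\label{eq:weak}
G(f)\le\|p\|_1+\Val(p)^{q'}/q'.
\end{equation}
In particular $0\le G(f)\le\Gamma^2$.

For $t>0$ and $x\ne y$, let
\[
\gamma^{p,t}_{xy}=t^{q'-s}\mu_x\nu_y\,(v^p_{xy})^{s-1}D(x,y)^{-s},
\]
with zero diagonal. Using $(s-1)\rho=s$, we compute
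\begin{equation}\label{eq:flow}
\|\gamma^{p,t}\|=t^{q'-1}\big(\Val(p)/t\big)^{s-1},\qquad\sum_{x,y}\gamma^{p,t}_{xy}v^p_{xy}=t^{q'}\big(\Val(p)/t\big)^s.
\end{equation}
Lemma~\ref{lem:aug} estimates, to any relative error, all row sums of $\gamma^{p,t}$ and of $(\gamma^{p,t}_{xy}v^p_{xy})_{x,y}$, and hence also $\Val(p)$. Applying it to $(-\beta,-\alpha)$ handles the column sums.

\begin{lemma}[Responses with Bounded Loads]\label{lem:respond}
There is $W\le\poly^*(1/\tau)$ such that, given $p$, we can find in time $N\mathsf T\poly^*(1/\tau)$ a number $\Theta\ge G(f)$ and a matrix $\gamma$, either zero or of the form $\gamma^{p',t}$, with
\[
\ell(\gamma)\le W\one,\qquad\|\gamma\|\le\Gamma,\qquad H_f(\gamma)-\ip p{\ell(\gamma)-\one}\ge\Theta-2\tau_1 .
\]
\end{lemma}
\begin{proof}
Let $\eps_1=\tau_1/(2s\Gamma^2)$, $I_1=\lceil\eps_1^{-1}\ln(\Gamma/\tau_1)\rceil$ and $W=4I_1\Gamma^2/\tau_1$. Start with $p'=p$ and $t=\Gamma$. While $t>\tau_1$, do the following.
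\begin{enumerate}
\item For each $z\in Z$, let $\varrho_z$ be the sum of $\gamma^{p',t}_{xy}v^{p'}_{xy}$ over the row or column $z$. Compute $\hat\varrho_z\in[\varrho_z,2\varrho_z]$. Then increase every $p'_z$ by $\hat\varrho_z/W$.
\item Compute $\widehat\Val\in[\Val(p'),\Val(p')/(1-\eps_1)]$. If $\widehat\Val>(1-\eps_1)t$, stop with $\gamma=\gamma^{p',t}$. Otherwise set $t\leftarrow(1-\eps_1)t$.
\end{enumerate}
If $t$ falls to $\tau_1$ or below, stop with $\gamma=0$. In either case let $\Theta=\|p'\|_1+t^{q'}/q'$.

There are at most $I_1$ rounds, and $\Val(p')\le t$ holds throughout. So $\Theta\ge G(f)$ by (\ref{eq:weak}), and $\|\gamma\|\le t^{q'-1}\le\Gamma$ by (\ref{eq:flow}). In each round $\sum_z\varrho_z\le2t^{q'}\le2\Gamma^2$, so $\|p'\|_1\le\|p\|_1+\tau_1$.

To bound the loads, consider a row $x$ in Step~1. Write $\gamma^{\rm old}$, $v^{\rm old}$ and $\varrho$ for the values before the increase. If $\varrho=0$, the row is zero and stays zero. Otherwise no entry increases, and an entry remains positive only if $v^{\rm old}_{xy}>\varrho/(W\mu_x)$. The new row sum is therefore at most
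\[
\sum_y\gamma^{\rm old}_{xy}\cdot\frac{v^{\rm old}_{xy}W\mu_x}{\varrho}=W\mu_x .
\]
The same argument applies to columns.

It remains to show that $H_f(\gamma)-\ip p{\ell(\gamma)}\ge t^{q'}/q'-\tau_1$. This is clear if we stop with $t\le\tau_1$. Otherwise $\Val(p')\ge(1-2\eps_1)t$. Since $p\le p'$, equations (\ref{eq:priced}) and (\ref{eq:flow}) give
\[
H_f(\gamma)-\ip p{\ell(\gamma)}\ge\sum_{x,y}\gamma_{xy}v^{p'}_{xy}-\frac{t^{q'}}q\ge t^{q'}\Big(1-2\eps_1s-\frac1q\Big)\ge\frac{t^{q'}}{q'}-\tau_1.\qedhere
\]
\end{proof}

\paragraph{Multiplicative Weights.} We use the standard guarantee (see~\cite{AHK12}) that for $k$ experts with gains in $[-2W,2W]$, chosen adaptively over $I_2$ rounds, multiplicative weights has average regret $O(W\sqrt{\log k/I_2})$. The experts are the elements of $Z$, together with one expert whose gain is always $0$.

In round $i$, let $p_i$ be $2\Gamma^2$ times the current distribution, restricted to $Z$. Lemma~\ref{lem:respond} gives $\gamma_i$ and $\Theta_i$. Expert $z$ receives an estimate of $\ell_z(\gamma_i)-1$, accurate to within $\tau_1/(8\Gamma^2)$. For some $I_2\le\poly^*(1/\tau)$, the average regret with respect to the true gains is at most $\tau_1/(2\Gamma^2)$.

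Let $\bar\gamma$ and $\bar\Theta$ be the averages over the rounds, and let $\zeta=\max_z(\ell_z(\bar\gamma)-1)^+$. The regret bound says that $\frac1{I_2}\sum_i\ip{p_i}{\ell(\gamma_i)-\one}\ge2\Gamma^2\zeta-\tau_1$. By concavity of $H_f$,
\[
H_f(\bar\gamma)\ge\bar\Theta-3\tau_1+2\Gamma^2\zeta .
\]
On the other hand, $\bar\gamma/(1+\zeta)\in\Sub$. Concavity and $H_f(0)=0$ give
\[
H_f(\bar\gamma)\le(1+\zeta)G(f)\le G(f)+\Gamma^2\zeta .
\]
Since $\bar\Theta\ge G(f)$, we deduce that $\bar\Theta\le G(f)+3\tau_1$ and $\zeta\le\zeta_0:=3\tau_1/\Gamma^2$. So $\hat g=\ip f{\mu-\nu}-\bar\Theta$ is as required. Moreover $\gamma=\bar\gamma/(1+\zeta_0)$ lies in $\Sub$, and
\[
H_f(\gamma)\ge\frac{G(f)-3\tau_1}{1+\zeta_0}\ge G(f)-6\tau_1=G(f)-\tau .
\]

\paragraph{The Gradient.} For each $i$ and each atom $\psi$,
\[
\ip\psi{\partial\gamma_i}=\sum_{x\in\supp\psi}\sum_y(\gamma_i)_{xy}(\psi(x)-\psi(y))^+-\sum_{y\in\supp\psi}\sum_x(\gamma_i)_{xy}(\psi(y)-\psi(x))^+.
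\]
Lemma~\ref{lem:aug} estimates both terms to relative error $\eps_2=\tau/(2J\Gamma)$. The resulting error in $P\partial\gamma_i$ is at most $\eps_2A(\gamma_i)$ in each coordinate. By Lemma~\ref{lem:precond}, its $\ell_\rho$-norm is at most $2J\Gamma\eps_2=\tau$. We average these estimates, divide by $1+\zeta_0$, and subtract the result from $P(\mu-\nu)$ to obtain $\widehat\nabla$.\qed

\section{Kernel Density Estimation}

\subsection{Sums with Threshold Weights}\label{app:aug}

The next lemma is a two-level version of the search tree in~\cite{CCRW23}. It uses the atoms, but not the numbers $\omega_\psi$.

\begin{lemma}\label{lem:aug}
Let $w\in(\{0\}\cup[1/\Phi,2])^V$, $\alpha,\beta\in\R^V$ and $a,b\in(0,s]$. In time $N\mathsf T\poly^*(1/\eps_1)$, we can estimate within a factor $1\pm\eps_1$ all sums
\[
\sum_{y\ne x}w_y\,((\alpha_x-\beta_y)^+)^a\,h(y)\,D(x,y)^{-s},
\]
where either $x\in V$ and $h\equiv1$, or $\psi$ is an atom, $x\in\supp\psi$ and $h(y)=((\psi(x)-\psi(y))^+)^b$.
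\end{lemma}
\begin{proof}
Only points $y$ with $w_y>0$ are stored. We treat one family of atoms at a time, so each $x$ has at most one atom $\psi$. Order the stored points so that each support is contiguous and sorted by the value of its atom.

For a given $x$, the function $h$ is constant before and after the support of $\psi$, and monotone on it. Its positive values lie in $[((d+1)^2\Delta)^{-4s},1]$. So binary search splits $\{y\ne x:h(y)>0\}$ into $\poly^*(1/\eps_1)$ intervals, on each of which $h$ varies by a factor of at most $1+\eps_1$. For $h\equiv1$, two intervals of any order suffice. Each interval is a disjoint union of $O(\log N)$ nodes of a balanced binary tree on the order.

For each node $Y$, build a second balanced tree on its points, sorted by $\beta$. Suppose $x$ uses $Y$. The factor $k(y)=((\alpha_x-\beta_y)^+)^a$ is monotone in this order. Let $k^*$ be its maximum on $Y$, and skip $Y$ if $k^*=0$. Otherwise
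\[
\sum_{y\in Y}w_yk(y)D(x,y)^{-s}\ge k^*/(\Phi\Delta^s).
\]
Discarding the points with $k(y)<\eps_1k^*/(2N\Phi\Delta^s)$ loses at most an $\eps_1$ fraction of this sum. The rest splits into $\poly^*(1/\eps_1)$ nodes of the second tree, on each of which $k$ varies by a factor of at most $1+\eps_1$.

Each node of a second tree, together with the points $x$ that use it, is an instance of (\ref{eq:kde}). Each $x$ uses $\poly^*(1/\eps_1)$ nodes, and each $y$ is stored in $O(\log^2N)$ of them. So the instances have total size $N\poly^*(1/\eps_1)$. Multiply each estimate by one value of $hk$ on its node, and add the results. The relative error is $O(\eps_1)$, and we rescale $\eps_1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:kde}}\label{app:kde}

An overhead of $2^{O(s)}$ is due to~\cite{BCIS18}. The argument below gives an explicit base and also covers the offline setting. It combines the exponential clocks of~\cite{Coh97} with the observation of~\cite{CKNS20} that a sample taken at the right rate contains few near points.

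Let $\Lambda\ge1$ be logarithmic in $N$ and the inverse failure probability. Draw independent exponential variables $\chi_y$ of rate $1$, and put $a_y=\chi_y/w_y$. Then
\[
Z_x=\min_{y\in Y}a_yD(x,y)^s
\]
is exponential with rate $S_x$. The mean of $O(\Lambda/\eps_1^2)$ independent copies is $(1\pm O(\eps_1))/S_x$, except with probability $e^{-\Lambda}$. So it suffices to compute all $Z_x$ exactly for one draw.

Group $Y$ into \emph{classes} according to $\lfloor\log_2a_y\rfloor$. Except with probability $2Ne^{-\Lambda}$, all $\chi_y$ lie in $[e^{-\Lambda},\Lambda]$, and there are $O(\Lambda+\log\Phi)$ classes. We produce candidates for each $x$ from every class and keep the best. We only need the minimizer to be among the candidates.

\paragraph{Few Competitors.} Fix $x$. Let $y^*$ be the minimizer, let $D_*=D(x,y^*)$, and let $Y^*$ be the set of other points in the class of $y^*$. Let $M\ge1$, and let $k\colon\R_{>0}\to[0,1]$ satisfy $k(c)\le Mc^{-s}$. We claim that, except with probability $2e^{-\Lambda}$,
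\begin{equation}\label{eq:few}
\sum_{y\in Y^*}k\big(D(x,y)/D_*\big)\le12M\Lambda .
\end{equation}
Indeed, $Z_x\le\Lambda/S_x$ except with probability $e^{-\Lambda}$. Condition on $y^*$ and on such a value of $Z_x$. By memorylessness, the other $\chi_y$ are independent, and each is a non-negative constant plus an exponential variable of rate $1$. Membership in $Y^*$ requires $\chi_y<2Z_xw_y/D_*^s$, which has probability at most $2Z_xw_y/D_*^s$. So the left side of (\ref{eq:few}) is a sum of independent variables in $[0,1]$, with mean at most $2MZ_xS_x\le2M\Lambda$. The Chernoff bound proves the claim.

\paragraph{Hashing.} A \emph{random partition of rate $t$} is formed as follows (compare~\cite{RR07}). In each coordinate, sort the points and cut each gap of length $\ell$ independently with probability $1-e^{-t\ell}$. Points that no cut separates share a bucket. Two points do so with probability exactly $e^{-t\|x-y\|_1}$.

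Let $R=\lceil4e^{(s+1)/e}\rceil$. For each class, and each power $t$ of $1+1/s$ in $[s/(e\Delta),s]$, draw $R$ random partitions of rate $t$. Each $x$ scans the members of the class in its $R$ buckets, and gives up after $49\Lambda R$ of them.

Consider the class of $y^*$, and a value $t$ with $s/e\le tD_*\le(s+1)/e$. Then $y^*$ shares some bucket with $x$ with probability at least $1-e^{-4}$. Since $\ln c\le c/e$, the function $k(c)=e^{-sc/e}$ satisfies $k(c)\le c^{-s}$. So (\ref{eq:few}) holds with $M=1$, and the $R$ buckets contain at most $12\Lambda R$ members of $Y^*$ in expectation. By Markov's inequality, $y^*$ is found with probability at least $1/2$. We repeat $O(\Lambda)$ times. The overhead is $e^{s/e}$.

\paragraph{Offline Nearest Neighbors.} Apply (\ref{eq:few}) with $k(c)=\one\{c\le1+\eta\}$ and $M=(1+\eta)^s$. At most $12M\Lambda$ points of $Y^*$ lie within distance $(1+\eta)D_*$ of $x$. Assign the points of each class independently and uniformly to $M'=\lceil24M\Lambda\rceil$ groups. With probability at least $1/2$, none of those points joins the group of $y^*$. In that case $y^*$ is the only valid $(1+\eta)$-nearest neighbor of $x$ in any subset of that group which contains $y^*$.

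Let $n'=|X|+|Y|$. If $n'\le M'$, compute all distances, in time $n'^2\poly^*\le M'^\phi n'^{2-\phi}\poly^*$. Otherwise, cut $X$ and the groups of a class into $O(M')$ blocks of size at most $\lceil n'/M'\rceil$. Run the assumed algorithm on each pair of a block of $X$ and a block of a group. This takes time
\[
M'^2(n'/M')^{2-\phi}\poly^*=M'^\phi n'^{2-\phi}\poly^*.
\]
We repeat $O(\Lambda)$ times. Since $n'\le N$, the overhead is $N^{1-\phi}(1+\eta)^{\phi s}$.\qed

\section{Proof of Theorem~\ref{thm:hard}}

The idea is that a light point is expensive to leave or enter over a long distance. Mass will therefore be relayed through the heavy points, and it will cross between them at the closest pair.

Let $A,B$ be the two input sets. Draw $d'=O(\eps^{-2}\log k)$ random partitions of rate $1$, as in Appendix~\ref{app:kde}, and give each bucket an independent random sign. This maps each point $x$ to a unit vector $\tilde x\in\{\pm d'^{-1/2}\}^{d'}$, with $\mathbb E\ip{\tilde x}{\tilde y}=e^{-\|x-y\|_1}$. By Hoeffding's inequality, with probability at least $0.9$ all inner products are within $\eps/(4e^2)$ of their means. Let
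\[
z=\min_{a\in A,\,b\in B}\|\tilde a-\tilde b\|_2^2\in[0,4].
\]
Since $e^{-1}-e^{-1-\eps}\ge\eps/e^2$, the two cases of the gap problem give values of $z$ on opposite sides of a known interval of length $\eps/e^2$.

In $\R^{d'+1}$, let $A'=\{(\tilde a,0):a\in A\}$ and $B'=\{(\tilde b,3):b\in B\}$, and let $x_0=(0,0)$ and $y_0=(0,3)$. With $M=|A'|+|B'|+2^{-s}$, define
\[
\mu=\frac{\one_{A'\cup B'}+2^{-s}\one_{x_0}}M,\qquad\nu=\frac{\one_{A'\cup B'}+2^{-s}\one_{y_0}}M .
\]
All probabilities are multiples of $1/\Phi$ for $\Phi=2^sM=k^{O(1/\eps)}$.

Give the edge $(x,y)\in\supp\mu\times\supp\nu$ the length $\|x-y\|_2$, doubled if $x=x_0$, and doubled again if $y=y_0$. Then $\|\gamma\|$ equals $M^{2/s}$ times the $\ell_\rho$-norm of the vector of masses times lengths. Every coupling is a flow of value $2^{-s}/M$ from $x_0$ to $y_0$.

We determine the length $\mathcal L$ of a shortest path from $x_0$ to $y_0$. The direct edge has length $12$. Any other simple path has first and last interior points $v,v'\in A'\cup B'$, and has length at least
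\[
2\|x_0-v\|_2+\|v-v'\|_2+2\|v'-y_0\|_2.
\]
If $v\in B'$ or $v'\in A'$, this is at least $2\sqrt{10}+2>8$. Otherwise it is at least $4+\sqrt{9+z}<8$, and this value is attained. So $\mathcal L=4+\sqrt{9+z}$.

Sending the whole flow along a shortest path, and leaving all other mass in place, is a valid coupling. Its $\ell_\rho$-norm is at most its $\ell_1$-norm. Conversely, any coupling has at most $(2k+1)^2$ entries, so its $\ell_\rho$-norm is at least $(2k+1)^{-2/s}$ times its $\ell_1$-norm. Hence
\[
(2k+1)^{-2/s}\,\mathcal L\ \le\ 2^sM^{1-2/s}\cdot\Rr(\mu,\nu)\ \le\ \mathcal L .
\]
For $s=\lceil C\eps^{-1}\ln k\rceil$, a $(1+\eps/C)$-approximation of $\Rr$ thus determines $\mathcal L$, and hence $z$, to within $O(\eps/C)$. For a large enough constant $C$, this separates the two cases.\qed

\end{document}
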